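\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\pp}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Boundary bubbling with and without symmetry]{Type II boundary bubbling for the supercritical heat equation: existence along orbits, nonexistence in generic domains}
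\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
u_t=\Delta u+u^{\frac{n+2}{n-2}}\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\pp\Omega\times(0,T),
\]
in a smooth bounded domain of $\R^d$, $d>n\ge6$, which blow up like an Aubin--Talenti bubble along a submanifold of $\pp\Omega$ of dimension $d-n$. Del Pino, Musso and Wei found such a solution along a circle in axially symmetric domains, and conjectured that their construction extends to negatively curved closed geodesics of the boundary. We show that this fails in every dimension $d\ge7$: in a generic smooth domain no solution has their asymptotic profile along any closed curve, whatever the initial datum. In the positive direction, we extend their theorem to every compact group of symmetries and every negatively curved orbit of codimension $n\ge6$.
\end{abstract}

\maketitle

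\section{Introduction}

Let $\Omega\subset\R^d$ be a smooth bounded domain and $p>1$. This paper deals with singularities of the semilinear heat equation
\begin{equation}\label{P}
u_t=\Delta u+u^p,\quad u>0\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\pp\Omega\times(0,T).
\end{equation}
A solution that becomes unbounded as $t\to T<\infty$ has type I blow-up if $(T-t)^{1/(p-1)}\|u(\cdot,t)\|_\infty$ stays bounded, and type II blow-up otherwise.

Below the Sobolev exponent $p_S(d)=\frac{d+2}{d-2}$ only type I occurs \cite{GK,Q}. Above the Joseph--Lundgren exponent $p_{JL}(d)$ there are type II solutions, radial \cite{HV} and anisotropic \cite{CMR}. Between the two exponents, Matano and Merle \cite{MM} excluded type II blow-up for radial solutions in a ball.

The first type II solution in this intermediate range is due to del Pino, Musso and Wei \cite{DMW}. They take $d\ge7$, $p=p_S(d-1)$, and a domain that is radial in two variables and even in the others. Their solution concentrates on the innermost circle of $\pp\Omega$. For $p=3$, solutions concentrating on a sphere that shrinks to an interior point were found later \cite{DLMWZ,DMWZ}. Blow-up on the boundary is excluded in convex domains \cite{FM}, and it is now known to be always of type II \cite{FI,To}.

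It was conjectured in \cite{DMW} that the same construction is possible, without symmetry, along a negatively curved closed geodesic of the boundary. Elliptic results support this. Near the exponent $p_S(d-1)$, stationary solutions do concentrate along such geodesics under nondegeneracy and nonresonance conditions \cite{DMP}, and also along minimal submanifolds near the higher critical exponents \cite{DMM}. We prove that the theorem of \cite{DMW} holds for every compact symmetry group, and that it fails in generic domains.

\medskip
Let $\Gamma\subset\pp\Omega$ be a smooth closed submanifold of dimension $k\ge1$, and let
\[
n=d-k\ge6,\qquad p=\frac{n+2}{n-2},\qquad m=\frac{n-2}2 .
\]
Let $\vec H$ be the mean curvature vector of $\Gamma$ in $\R^d$ and $\nu$ the inner normal of $\pp\Omega$. We call $\Gamma$ \emph{negatively curved} if $\varkappa:=-\vec H\cdot\nu>0$ on $\Gamma$. We then extend $\varkappa$ to a smooth positive function on $\overline\Omega$; the choice of extension is immaterial. For $y\in\R^n$ put
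\[
U(y)=\frac{\alpha_n}{(1+|y|^2)^{m}},\quad \alpha_n=(n(n-2))^{m/2},\quad Z_0=mU+y\cdot\nabla U,\quad
A_n=\frac{m\alpha_n\int U^p}{2^{n-2}\int Z_0^2}.
\]
The profile of \cite{DMW}, written for a general $\Gamma$, is
\[
U_*(x,t)=\la_*^{-m}\,U\Big(\frac{\dist(x,\Gamma_t)}{\la_*}\Big),
\]
where
\[
\Gamma_t=\{x-(T-t)\vec H(x):x\in\Gamma\},\qquad
\la_*(x,t)^{n-4}=\frac{n-3}{(n-4)A_n}\,\varkappa(x)^{n-2}(T-t)^{n-3}.
\]
We say that a solution of \eqref{P} \emph{bubbles along} $\Gamma$ if, as $t\to T$,
\begin{equation}\label{bub}
u\le C(1+U_*)\qquad\text{and}\qquad \|(u-U_*)(\cdot,t)\|_\infty=o\big(\|U_*(\cdot,t)\|_\infty\big).
\end{equation}
No rate of convergence is required. The solutions of \cite{DMW} bubble along their circle in this sense. Under \eqref{bub} the blow-up set is exactly $\Gamma$, and $\|u(\cdot,t)\|_\infty$ is of order $(T-t)^{-\frac{(n-2)(n-3)}{2(n-4)}}$, a type II rate.

\begin{theorem}\label{t1}
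Let $\Omega$ be invariant under a compact group $G\subset O(d)$, and let $\Gamma\subset\pp\Omega$ be a negatively curved orbit of $G$ of dimension $k$, with $1\le k\le d-6$. For every small $T>0$, problem \eqref{P} with $p=p_S(d-k)$ has a $G$-invariant solution that bubbles along $\Gamma$.
\end{theorem}

For $G=SO(2)$ this contains the theorem of \cite{DMW}, without the reflection symmetries. The orbit need not be minimal in $\pp\Omega$. For example, in the shell $1<|x|<2$ every submanifold of the inner sphere has $\varkappa=k$. Hence each of its homogeneous submanifolds of dimension $1\le k\le d-6$ is a blow-up set for $p=p_S(d-k)$.

Our main result concerns the conjecture. We give the set of smooth bounded domains the $C^\infty$ topology, in which domains near $\Omega_0$ are bounded by small normal graphs over $\pp\Omega_0$. This is a Baire space.

\begin{theorem}\label{t2}
Let $d\ge7$ and $p=\frac{d+1}{d-3}$. There is a residual set of smooth bounded domains $\Omega\subset\R^d$ for which no solution of \eqref{P}, for any $T$, bubbles along any negatively curved simple closed curve of $\pp\Omega$.
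\end{theorem}

\begin{corollary}
For each $d\ge7$ there is a smooth bounded domain whose boundary contains a nondegenerate, negatively curved, simple closed geodesic along which no solution bubbles.
\end{corollary}

Indeed, take a domain given by $|(x_1,x_2)|>1+x_3^2+\dots+x_d^2$ near the unit circle of the first two coordinates. This circle is a negatively curved, strictly stable geodesic of the boundary. It persists in all nearby domains by the implicit function theorem, and Theorem \ref{t2} applies to a dense set of them.

Theorem \ref{t2} is a statement about the profile \eqref{bub}. It does not exclude other mechanisms of boundary blow-up, and it does not say that symmetric domains are the only exceptions. We do not prove its analogue for $k\ge2$ or for analytic domains.

\medskip
{\bf Notation.} We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. We put $\ang y=(1+|y|^2)^{1/2}$, and $\ang{\cdot,\cdot}$ is the product of $L^2(\R^n)$. The radial cut-off $\chi$ equals $1$ on $B_1$ and $0$ outside $B_2$.

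\section{Scheme of the proof}

We write a solution as a bubble with scale $\la$ and center $\xi$, plus a multiple $e$ of the unstable eigenfunction, minus a reflected tail, plus a remainder. This ansatz comes from \cite{DMW}. Under symmetry the parameters solve ordinary differential equations, and Theorem \ref{t1} follows by a topological argument as in \cite{MZ}.

Along a general curve the parameters solve heat equations in one space variable. The boundary forces $\la$ to zero, but it has little effect on $\xi$. The center curve is therefore smoothed by the flow, and at time $T$ it cannot fit the fine corrugations of a generic boundary. To prove this we show that the blow-up curve depends in a Lipschitz way on the solution at earlier times, even when the domain varies (Proposition \ref{stab}). We then count: there are more corrugations than there are distinguishable solutions at those times.

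The main difficulty is the equation for $e$, whose number of unstable modes tends to infinity as $t\to T$. This is the parabolic form of the resonance met in \cite{MaMo,DMP}, and here resonant values of $\la$ cannot be avoided. We control it through a sign: both the boundary and the term $e^2$ make $\la$ decrease.

Several tools are borrowed. The compactness proof of the inner estimate is in the spirit of \cite{DDW}. Correcting parameters by a projection of the remainder is a device used in \cite{RS}. A gluing decomposition is applied to a given solution in \cite{WW}. The counting argument belongs to the tradition of \cite{KT,Man}.

\medskip
{\it The linearized operator.} Let $L=\Delta+pU^{p-1}$ in $\R^n$ and $Z_i=\pp_iU$ for $1\le i\le n$. We use the following classical facts; see \cite{BE,DMW}. The solutions of $L\phi=0$ that vanish at infinity are spanned by $Z_0,\dots,Z_n$. The operator $L$ has exactly one positive eigenvalue $\mu_0$. It is simple, with a radial, positive, exponentially decaying eigenfunction $Z=Z_{n+1}$, $\|Z\|_2=1$. On $Z^\perp$ we have $L\le0$.

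\medskip
{\it Scales.} Throughout,
\[
s=T-t,\qquad \bl=s^{\frac{n-3}{n-4}},\qquad \delta=\bl/\sqrt s,\qquad \beta=\frac1{10n},\qquad\gamma=\frac\beta2 ,
\]
and $s$ is small. Since $n\ge6$,
\begin{equation}\label{sc}
\delta^2=(\bl/s)^{n-2},\qquad s\le\delta\le s^{1/2},\qquad s\le\bl/s,\qquad s\bl\le s^{1/2}\delta^2 .
\end{equation}

\medskip
{\it Coordinates.} Near $\Gamma_t$ we write $x=X(\theta,t)+\sum z_i\mathbf n_i(\theta,t)$, with $z\in\R^n$ and an orthonormal normal frame $\mathbf n_i$. We treat two cases together.

(C) $\Gamma$ is a simple closed curve. We take $\theta\in\R/\mathbb Z$ proportional to the arclength of $\Gamma_t$, a periodic frame, and $g(t)=|\Gamma_t|^{-2}$.

(O) $\Gamma=Gx_0$ and all functions are $G$-invariant. The points $x_0-s\vec H(x_0)$ have the same isotropy group $G_0$ as $x_0$. We transport a normal frame along this path by the projected connection, so that $G_0$ acts on $z$ by fixed matrices. We spread it over $\Gamma_t$ by a local section of $G\to G/G_0$. Invariant functions are then the $G_0$-invariant functions of $(z,t)$. We put $g=1$ and discard all $\theta$-derivatives.

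In both cases
\begin{equation}\label{op}
\Delta-\pp_t=\Delta_z-\square+\BB,\qquad \square=\pp_t-g\,\pp_\theta^2,
\end{equation}
\[
\BB=O(|z|)\pp_\theta^2+O(|z|)\pp_\theta\nabla_z+O(1)\pp_\theta+O(|z|^2)\nabla_z^2+O(|z|+s)\nabla_z ,
\]
with coefficients that are smooth up to $t=T$. This is the usual expansion in tubular coordinates. At $z=0$ the coefficient of $\nabla_z$ is the normal velocity of $\Gamma_t$ minus its mean curvature vector, which is $O(s)$.

Fix a small $r_0>0$. Let $r\le\dist(x,\Gamma_t)$ be a smooth nondecreasing function of this distance, equal to it up to $2r_0$ and constant beyond $3r_0$. We set
\[
\rho=\ang{r/\bl},\qquad \omega=\bl^{-m}\rho^{-1/2}.
\]
Note that $\delta^2\bl^{1/2-m}=s^{-b}$ with $b\ge1/4$. In particular $\delta^2\omega\gtrsim1$.

The \emph{local variables} at $(\theta_0,t_0)$ are
\[
\vt=(\theta-\theta_0)/\ell,\qquad \tau=\ell^{-2}\int_{t_0}^tg,\qquad \ell=\sqrt{g(t_0)}\,\la_*(X(\theta_0,t_0),t_0).
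\]
In them $\square=g\ell^{-2}(\pp_\tau-\pp_\vt^2)$.

\medskip
{\it Uniformity.} We say that the geometry is \emph{bounded by} $K$ if $\Omega\subset B_K$, if $\pp\Omega$ and $\Gamma$ have tubular neighborhoods of radius $1/K$, and if their second fundamental forms and $\varkappa^{\pm1}$ have $C^l$ norm at most $K$. Here $l=l(n)$ is a large fixed integer. Constants may depend on $K$.

We write $f\prec F$ if $|f|\lesssim s^{-\sigma}F$ with an exponent $\sigma=\sigma(n,l)$ that tends to $0$ as $l\to\infty$. The typical use is interpolation. Suppose that on a unit cylinder $|f|\lesssim\delta^jA$, with $j$ fixed, while the derivatives of $f$ up to order $l/2$ are $O(A)$. Then its derivatives of any fixed order are $\prec\delta^jA$. Below, ``all derivatives'' means those of order at most $l/2$.

\section{The approximation and its error}

Let $\sd$ be the signed distance to $\pp\Omega$, positive in $\Omega$. Put $\nu'=(\nabla\sd(X)\cdot\mathbf n_i)_i$, so that $|\nu'|=1+O(s)$, and define the reflected point
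\[
\hat z=-2\sd(X)\nu'/|\nu'|^2,\qquad \mathsf d=|\hat z|/2=\varkappa s+O(s^2).
\]
The function $\hat z/s$ is smooth. By Taylor's formula,
\begin{equation}\label{refl}
|z-\hat z|^2=|z|^2+4\sd(X)|\nu'|^{-2}\big(\sd(x)+O(|z|^2)\big).
\end{equation}
In $\Omega$ this gives $|z-\hat z|\ge(1-Cs)|z|$, and hence $|z-\hat z|\gtrsim|z|+s$.

For $P=(P_0,\dots,P_n)=(\la,\xi)$ we write $y=(z-\xi)/\la$ and $v_P(z)=\la^{-m}v(y)$. The operators $\DD_j,\DD_{ij}$ are defined by
\[
\la\pp_{P_j}v_P=-(\DD_jv)_P,\qquad \la^2\pp_{P_i}\pp_{P_j}v_P=(\DD_{ij}v)_P .
\]
Thus $\DD_jU=Z_j$. Given functions $P,e$ of $(\theta,t)$, with $\la\asymp\bl$, $|\xi|\le\la$ and $e$ small, our approximation is
\[
W=V-\chi_0\hat U,\qquad V=\chi_0\,(U+eZ)_P,\qquad \hat U=\frac{\alpha_n\la^m}{|z-\hat z|^{n-2}},\qquad \chi_0=\chi(z/r_0).
\]
Observe that $\hat U\lesssim\bl^{-m}\min(\delta^2,\rho^{2-n})$. We also set
\[
c_j=\la\square P_j\ \ (0\le j\le n),\qquad c_{n+1}=\mu_0e-\la^2\square e,\qquad
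\Pi=(P_\theta,\bl P_{\theta\theta},\bl e_\theta,\bl^2e_{\theta\theta}),
\]
and $N(\psi)=(U+\psi)^p-U^p-pU^{p-1}\psi$. Since $p\le2$, we have $|N'(\psi)|\le pU^{p-2}|\psi|$ for $\psi\ge-U$.

\begin{lemma}\label{err}
The error $\mathcal E=\Delta W-W_t+V^p$ is a finite sum of products $a(x,t,P,e)\,\mathfrak m$, where $\mathfrak m$ is one of $c_j$, $e^2$, $\delta^2$, $\bl\Pi_i$, $P_{j,\theta}\Pi_i$, and
\[
|a|+|\la\pp_Pa|+|\pp_ea|\lesssim\bl^{-m-2}\rho^{-3}.
\]
Where $0\le\sd\le\bl$ we have $|W|+|\la\pp_PW|+|\pp_eW|\lesssim\delta^2\omega$. Also $W\ge-C\delta^2\omega$ in $\Omega$, and $W>0$ where $r/s$ is small.
\end{lemma}

\begin{proof}
For $v=v(\theta,y,t)$ the chain rule gives
\begin{equation}\label{chain}
\la^2\square v_P=\Big(\la^2\square v-\sum_{j\le n}c_j\DD_jv+2g\la\sum P_{j,\theta}\DD_jv_\theta-g\sum P_{i,\theta}P_{j,\theta}\DD_{ij}v\Big)_P .
\end{equation}
For $v=U+eZ$ we have $\Delta v+v^p=\mu_0eZ+N(eZ)$. So $(\Delta_z-\square)v_P+v_P^p$ has the stated form, with the decay $\rho^{2-n}$. The same holds for $\square\hat U$, because $|\hat z_t|\lesssim1$, $|\hat z_\theta|+|\hat z_{\theta\theta}|\lesssim s$ and $1/s=\delta^2\bl^{-2}$. Moreover $\Delta_z\hat U=0$.

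The part of $\BB$ that contains $\pp_\theta$ produces the factors $\bl\Pi_i$ or $\bl P_{j,\theta}\Pi_i$. It costs one power of $\rho$, and $\rho^{3-n}\le\rho^{-3}$. The rest of $\BB$ produces a factor $s\bl\le\delta^2$. The terms coming from $\chi_0$ are supported where $\rho\asymp1/\bl$, and they have the same sizes.

Where $0\le\sd\le\bl$ we have $r\gtrsim s$. By \eqref{refl} and \eqref{sc}, both $|z-\hat z|$ and $(\la^2+|z-\xi|^2)^{1/2}$ equal $|z|(1+O(\bl/s))$ there. Hence $W$, $\la\pp_PW$ and $\pp_eW$ are $O(\bl^mr^{2-n}\bl/s)=O(\delta^2\bl^{-m}\rho^{-1})$. For $r\gtrsim s$ the lower bound follows in the same way from $|z-\hat z|\ge(1-Cs)|z|$. If $r/s$ is small, then $\hat U<U_P/2\le V$.
\end{proof}

We shall consider solutions $u\ge0$ of $u_t=\Delta u+u^p$ in $\OO\times I$. Here $I$ is a time interval, and $\OO$ is an open set with $\{\sd>\bl\}\subset\OO\subset\Omega$ for $t\in I$. Our hypothesis is
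\begin{equation}\tag{H}\label{H}
u\le K(1+U_*),\quad |u-U_*|\le\eta\bl^{-m}\ \text{ in }\OO,\qquad u\le K\delta^2\omega\ \text{ on }\pp\OO .
\end{equation}
The number $\eta$ is small in terms of $K$, and $s$ is small in terms of $\eta$.

The matrix $\ang{Z_i,\chi Z_j}$, $0\le i,j\le n+1$, is invertible. By the implicit function theorem there are unique $P,e$, with $|P-P_*|/\bl+|e|\lesssim\eta$ and $P_*=(\la_*(X,t),0)$, such that
\begin{equation}\label{orth}
u=W+\vp,\qquad \vp=\phi_P,\qquad \ang{\phi,\chi Z_j}=0\quad(0\le j\le n+1)
\end{equation}
for each $(\theta,t)$. After rescaling, they are smooth functions of the restriction of $u$ to the normal slice. The remainder solves the \emph{outer equation}
\begin{equation}\label{out}
\vp_t-\Delta\vp=u^p-V^p+\mathcal E ,
\end{equation}
and by \eqref{H}
\begin{equation}\label{out2}
|u^p-V^p|\lesssim(1+\bl^{-2}\rho^{-4})|\vp|+\delta^2\bl^{-m-2}\rho^{-3}.
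\end{equation}

In the region $|y|\le4s^{-\beta}$ we write $u=(U+\psi)_P$ and $\hat U=h_P$, so that $\psi=eZ-h+\phi$. From \eqref{op} and \eqref{chain} we get the two forms of the \emph{inner equation}:
\begin{align}
\la^2\square\psi&=L\psi+\sum_{j\le n}c_jZ_j+N(\psi)+\RR,\label{in1}\\
\la^2\square\phi&=L\phi+\sum_{j\le n+1}c_jZ_j+f,\qquad f=-pU^{p-1}h+N(\psi)+\RR+\la^2\square h .\label{in2}
\end{align}
Here
\[
\RR=\sum_{j\le n}c_j\DD_j\psi-2g\la\sum P_{j,\theta}\DD_j\psi_\theta+g\sum P_{i,\theta}P_{j,\theta}\DD_{ij}(U+\psi)+\la^{m+2}\BB u .
\]
Let $|\psi|_2$ denote the pointwise size of $\psi$ and of its derivatives of order at most two in $(\vt,y)$. As long as $|\psi|_2+|P_\theta|\lesssim1$,
\begin{multline}\label{R}
|\RR|+|\la^2\square h|\lesssim\ang y^3\Big\{(|c|+\delta^2)(|\psi|_2+\delta^2)\\
+(|P_\theta|+\bl)(|P_\theta|+|\psi|_2)+\bl^2|P_{\theta\theta}|+s\bl\Big\}.
\end{multline}
More precisely, each term is one of the displayed products, multiplied by a coefficient that depends smoothly on $P/\bl$, $P_\theta$, $\psi$ and the derivatives of $\psi$. So differences of these terms can be estimated by the product rule.

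\section{The inner and outer problems}

If $\phi$ satisfies the orthogonality conditions in \eqref{orth} and an equation of the form \eqref{in2}, then testing with $\chi Z_j$ gives
\begin{equation}\label{cb}
|c|\lesssim\sup_{|y|\le2}(|\phi|+|f|).
\end{equation}

\begin{lemma}\label{loc}
Given $R_0\ge2$ and $\kappa>0$ there is $R_1>R_0$ with the following property. Let $\phi$ satisfy the orthogonality conditions and
\[
a(\phi_\tau-\phi_{\vt\vt})=L\phi+\sum c_jZ_j+f\quad\text{in }Q=\{|\vt|,|y|\le R_1,\ -R_1\le\tau\le0\},
\]
where $a,c_j$ do not depend on $y$ and $|a-1|\le1/R_1$. Then
\[
\sup_{|y|\le R_0}|\phi(0,y,0)|\le\kappa\sup_Q\ang y^{1/2}|\phi|+R_1\sup_Q|f| .
\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $R_1\to\infty$ and left side equal to $1$. By \eqref{cb} and parabolic $L^q$ estimates, a subsequence converges to a nonzero solution of $\phi_\tau-\phi_{\vt\vt}=L\phi+\sum c_jZ_j$ for $\tau\le0$. It satisfies the orthogonality conditions, $c_j\in L^\infty$, and $|\phi|\lesssim\ang y^{-1/2}$. Differentiating in $y$ and using interior estimates at scale $\ang y$, we get $|\nabla_y^j\phi|\le C_j\ang y^{-1/2-j}$.

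Let $w_j=L^j(\phi-\ang{\phi,Z}Z)$. For $j\ge1$ this function solves $w_\tau=w_{\vt\vt}+Lw$. The function $w_n$ is bounded with values in $Z^\perp\subset L^2(\R^n)$, where $\|Le^{\tau L}\|\le1/\tau$. Representing $w_n$ from an initial time that tends to $-\infty$, we find $w_{n+1}=0$.

If $w_{j+2}=0$, then $w_{j+1}$ is a combination of $Z_0,\dots,Z_n$. Green's formula gives $\|w_{j+1}\|_2^2=\ang{w_j,w_{j+2}}=0$, since the boundary terms on $|y|=R$ are $O(R^{-1/2})$. By descent $w_1=0$. So $\phi$ is a combination of $Z_0,\dots,Z_{n+1}$, and orthogonality gives $\phi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lin}
Let $I$ be compact, $|P-P_*|\lesssim\eta\bl$, and let $\Theta(t)>0$ be such that $\Theta/(\delta^2s^{1/8})$ is nondecreasing in $t$. Suppose that $w(x,t)$, $\phi(\theta,y,t)$ and $c(\theta,t)$ have the following properties.
\begin{enumerate}
\item[(i)] $|w|\lesssim\Theta\omega$ on the parabolic boundary of $\OO\times I$, and inside
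\[
|w_t-\Delta w|\lesssim(1+\bl^{-2}\rho^{-4})|w|+(\sup_\theta|c|+\Theta)\bl^{-m-2}\rho^{-3}.
\]
\item[(ii)] $\phi$ satisfies the orthogonality conditions, and on each fixed ball $|y|\le R_1$
\[
\Big|\la^2\square\phi-L\phi-\sum c_jZ_j\Big|+|\phi-\la^mw|\le C(R_1)\Theta .
\]
\end{enumerate}
If $\eta$ and $s$ are small, then $|c|+|w|/\omega\lesssim\Theta$.
\end{lemma}

\begin{proof}
To prove the bound at a given time, we may replace $\Theta$ at earlier times by the multiple of $\delta^2s^{1/8}$ that agrees with it at that time. So let $\Theta=\delta^2s^{1/8}$. Put $B(t)=\sup_\OO|w|/(\Theta\omega)$ and $B=\sup_I B(t)$.

By \eqref{cb}, $|w_t-\Delta w|\lesssim\bl^{-2}(B(t)+1)\Theta\omega$. Also $|(\pp_t-\Delta)(\Theta\omega)|\lesssim\bl^{-2}\Theta\omega$. The maximum principle and Gronwall's lemma give $B(t)\le C(R_1)$ during the first $R_1$ units of local time. After that Lemma \ref{loc} applies. So, for any fixed $R_0$ and $\kappa$,
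\[
|c|+\bl^m|w|\le B_1\Theta\quad\text{where }r\le R_0\bl,\qquad B_1=C\kappa B+C(R_0,\kappa).
\]
For $r\ge\bl$ we have $\Theta\omega\asymp\Psi:=s^{-b}r^{-1/2}$ with $b\ge1/8$. By \eqref{op}, $(\pp_t-\Delta)\Psi\gtrsim(r^{-2}+s^{-1})\Psi$. Fix $R_0$ so large that half of this absorbs the potential in (i) for $r\ge R_0\bl$. Comparison in that region gives $B\le CR_0^{1/2}(B_1+1)$. A small choice of $\kappa$ ends the proof.
\end{proof}

We apply this to the decomposition \eqref{orth}. Put
\[
\MM(t)=\sup_\theta(|e|+|P_\theta|)+\bl^m\sup_\OO|\vp| .
\]
To have parabolic estimates up to the initial time $t'$ of $I$, we assume one of two things. Either \eqref{H} also holds for $s(t')\le s\le2s(t')$, or we are in case (O) and $\vp(\cdot,t')=0$ where $r/s$ is small.

\begin{prop}\label{quad}
Assume \eqref{H}. Then $\MM\lesssim\eta$. Suppose also that $\MM\lesssim M$, where $M(t)\ge\delta$, the function $M/(\delta s^{1/16})$ is nondecreasing, and $|\vp|\lesssim M^2\omega$ at time $t'$. Then
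\begin{equation}\label{q1}
|c|+|\vp|/\omega\lesssim M^2 .
\end{equation}
Moreover $e$, $c$, $P_\theta$, $\psi$ and all their derivatives in $(\vt,y,\tau)$ are $O(M)$ for bounded $y$. For $|y|\le3s^{-\beta}$ we have $|\psi|_2\lesssim M\ang y^2$. If $M\lesssim\delta$, all derivatives of $\psi$ are $O(\delta)$ in this larger region.
\end{prop}

\begin{proof}
Apply parabolic estimates at scale $\bl$ to $u-U_*$, and differentiate the relations \eqref{orth}. This shows that $e,c,P_\theta,\psi$ and their derivatives are $O(\eta)$ for bounded $y$. Then \eqref{cb} and \eqref{R} give $|c|\lesssim M$.

The bounds on $c$ and $P_\theta$ imply that $P/\ell$ oscillates by $O(M)$ on a backward unit cylinder. Hence $\ell^m(u-U_{P(\theta_0,t_0)})$ is $O(M)$ there, for $|y|\le4s^{-\beta}$. It solves a linear equation with a H\"older continuous potential and a source $O(s\bl)$. Schauder estimates give the bounds of order two. They give all orders wherever $u\asymp U_P$, because the potential is then smooth. This covers bounded $y$, and it covers $|y|\le4s^{-\beta}$ if $M\lesssim\delta$.

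Now Lemma \ref{err}, \eqref{out2} and \eqref{R} show that Lemma \ref{lin} applies to $w=\vp$ with $\Theta=M^2$.
\end{proof}

\section{Finding the parameter functions}

The bound \eqref{q1} does not identify $\square P$ to leading order. For that we correct the parameters. Let $R\le s^{-\beta}$ be a large constant or a negative power of $s$. With $\chi_R=\chi(\cdot/R)$, define for $0\le i\le n$
\[
\zeta_i=\frac{\chi_RZ_i}{\ang{Z_i,\chi_RZ_i}},\qquad a_i=\ang{\phi,\zeta_i},\qquad \tilde P_i=P_i-\la a_i,\qquad\tilde P=(\tilde\la,\tilde\xi).
\]
Testing \eqref{in2} with $\zeta_i$ gives the identity
\begin{equation}\label{mod}
\la\square\tilde P_i=-\ang{f+c_{n+1}Z,\zeta_i}-\ang{\phi,L\zeta_i+\la^2\pp_t\zeta_i}-c_0a_i+2g\la\la_\theta\,\pp_\theta a_i .
\end{equation}
Here $\int|\zeta_i|\lesssim R^2$, and $\ang{Z,\zeta_i}$ is exponentially small in $R$. The function $L\zeta_i$ is $O(R^{-n})$ and is supported in $R\le|y|\le2R$. So under \eqref{q1},
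\begin{equation}\label{m1}
|\ang{\phi,L\zeta_i}|\lesssim R^{-1/2}M^2 .
\end{equation}
We need three more evaluations:
\begin{align}
\ang{pU^{p-1}h,\zeta_i}&=-\mathbf 1_{i=0}\,A_n(\la/\mathsf d)^{n-2}+O\big(\delta^2(R^{-2}+\bl/s)\big),\label{m2}\\
\ang{N(eZ),\zeta_0}&=\mu_0\|Z_0\|_2^{-2}e^2\big(1+O(R^{-2}+|e|)\big),\label{m3}\\
\ang{\DD_{jj'}U,\zeta_i}&=O(R^{-2}).\label{m4}
\end{align}
The first follows from $h=\alpha_n(\la/2\mathsf d)^{n-2}(1+O(\ang y\bl/s))$ and $p\int U^{p-1}Z_0=-m\int U^p$. Its error is a function of $(P,\theta,t)$, and applying $\la\pp_P$ preserves its bound. For the second, differentiate the eigenvalue $\mu_0\la^{-2}$ of $\Delta+pU_P^{p-1}$ in $\la$. This gives $p(p-1)\int U^{p-2}Z^2Z_0=2\mu_0$. For the third, the Gram matrix $\ang{\pp_{P_i}U_P,\pp_{P_j}U_P}$ does not depend on $P$. So its Christoffel symbols, which are multiples of $\ang{\DD_{jj'}U,Z_i}$, vanish.

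\begin{lemma}\label{par}
Suppose that the conclusions of Proposition \ref{quad} hold with $M\asymp\delta$, and that $|e|\lesssim\delta^{3/2}$. Take $R=s^{-\beta}$. Then $|\tilde P-P|\lesssim\bl s^\gamma$ and
\[
|\square\tilde\xi|+|(\square+\mathsf b)(\tilde\la-\la_*)|\lesssim\bl s^{\gamma-1}
\]
for some function $\mathsf b\ge2/s$. Here $\la_*$ is evaluated at $X(\theta,t)$.
\end{lemma}

\begin{proof}
We have $|a_i|\lesssim R^2\delta^2$ and, by interpolation, $|\psi|_2\lesssim\delta^{5/4}$ for $|y|\le2R$. In \eqref{mod} use \eqref{m1} and \eqref{m2}, and use \eqref{m4} for the terms $P_{i,\theta}P_{j,\theta}\DD_{ij}U$. The remaining terms are $O(R^5\delta^{9/4}+R^5s^{1/2}\delta^2+R^{n}\delta^3)$. Hence
\[
\la\square\tilde P_i=-\mathbf 1_{i=0}A_n(\la/\mathsf d)^{n-2}+O(\delta^2s^\gamma).
\]
By the definition of $\la_*$, we have $\square\la_*=-A_n\la_*^{n-3}\mathsf d^{2-n}+O(\bl)$. Subtracting, we obtain the claim with $s\mathsf b=\frac{(n-3)^2}{n-4}+O(\eta)$.
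\end{proof}

Since $\frac{n-3}{n-4}+\gamma<2$, we have
\begin{equation}\label{bar}
(\square+\mathsf b)(\bl s^\gamma)\gtrsim\bl s^{\gamma-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
We are in case (O), with $\OO=\Omega$ and $R=s^{-\beta}$. Let $\mathcal Y$ be the set of pairs $(Y_1,Y_2)\in\R^n\times\R$ such that $Y_1$ is fixed by $G_0$ and $|Y_1|,|Y_2|\le1$. For $Y\in\mathcal Y$ we choose, at $t=0$,
\[
\la=\la_*,\quad \xi=\bl s^{\gamma/2}Y_1,\quad e=\delta^{3/2}Y_2,\quad u(\cdot,0)=\big(1-\chi(2\sd/\bl)\big)\max(W,0).
\]
This datum is continuous, nonnegative and invariant, and it vanishes on $\pp\Omega$. By Lemma \ref{err}, $|\vp(\cdot,0)|\lesssim\delta^2\omega$, and $\vp(\cdot,0)=0$ where $r/s$ is small. In particular $\tilde P(0)=P(0)$. The solution is positive and invariant, so $\xi$ and $\tilde\xi$ stay fixed by $G_0$. Fix a small $\eta'$ and follow the solution as long as
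\begin{equation}\label{boot}
|\la/\la_*-1|\le\eta',\qquad\bl^m|\vp|\le\delta,\qquad|\tilde\xi|\le\bl s^{\gamma/2},\qquad|e|\le\delta^{3/2}.
\end{equation}
These inequalities imply the second condition in \eqref{H}, with $\eta\lesssim\eta'$.

To obtain the first condition, consider
\[
\bar u=\bar u_1+1-s^{1/4},\qquad \bar u_1=8\alpha_n\la_*^mr^{2-n}\Big(1-\frac{\la_*}r+\frac r{\sqrt s}\Big),\qquad r\ge R_0\la_* .
\]
By \eqref{op},
\[
(\pp_t-\Delta)\bar u\ge C^{-1}\la_*^mr^{-n}\Big(\frac{\la_*}r+\frac r{\sqrt s}\Big)+\frac14s^{-3/4}-C\Big(\frac1s+\frac sr\Big)\bar u_1 .
\]
The first term absorbs the last where $r/\sqrt s$ is small. Elsewhere the last term is $O((\bl/s)^m/s)=O(s^{-1/2})$, and the second absorbs it. Also $\bar u\lesssim1+U_*$, so $\bar u^p\lesssim1+\la_*^{m+2}r^{-n-2}$. Thus $\bar u$ is a supersolution for a large fixed $R_0$ and small $T$. It lies above $u$ at $t=0$ and, if $\eta$ is small, on $r=R_0\la_*$. Hence \eqref{H} holds with $K$ independent of $\eta$ and $T$.

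Proposition \ref{quad} with $M=\delta$ gives $|c|+\bl^m|\vp|\lesssim\delta^2$. Lemma \ref{par} and \eqref{bar} give $|\la-\la_*|\lesssim\bl s^\gamma$. So for small $T$ the first two inequalities in \eqref{boot} stay strict. Furthermore,
\[
|\pp_t\tilde\xi|\lesssim\bl s^{\gamma-1},\qquad\la^2e_t=\mu_0e+O(\delta^2).
\]
Therefore the point $(\tilde\xi/(\bl s^{\gamma/2}),\,e/\delta^{3/2})$ crosses $\pp\mathcal Y$ transversally and outward whenever it meets it.

If this happened before time $T$ for every $Y$, the exit point would define a continuous retraction of $\mathcal Y$ onto $\pp\mathcal Y$, which is impossible. So for some $Y$ the bounds \eqref{boot} hold on $[0,T)$. This solution satisfies $|u-U_*|\lesssim s^{\gamma/2}\bl^{-m}$, and hence \eqref{bub}.
\end{proof}

\section{The resonant mode}

From now on we are in case (C). We first study the operator
\[
\PP F=F_\tau-F_{\vt\vt}-qF,\qquad q=q(\vt,\tau)\asymp1 .
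\]
We write $\mathbf x=(\vt,\tau)$ and $Q_\varrho=\{|\mathbf x|<\varrho\}$, and $\|\cdot\|$ is the $L^2$ norm in $\mathbf x$.

\begin{lemma}\label{boch}
Suppose that $|\nabla q|+|q_{\vt\vt}|\le\epsilon$ and $q_\tau-q_{\vt\vt}\ge b-\epsilon^2$, where $b\ge0$ is a function. Let $\kappa>0$. If $\epsilon$ is small in terms of $\kappa$, then every compactly supported $F$ satisfies
\[
\frac12\|F_\tau\|^2+\frac14\int bF^2\le\int F_\tau\,\PP F+\kappa\|\PP F\|^2+C_\kappa\epsilon^2\|F\|^2 .
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\int F_\tau\PP F=\|F_\tau\|^2+\frac12\int q_\tau F^2$. Put $J=F_{\vt\vt}+qF$, $\mathcal I=F_\vt^2+qF^2$ and $w=\log q$. Then
\[
2qF^2=\mathcal I+FJ-\tfrac12(F^2)_{\vt\vt},\qquad \mathcal I_\vt=2F_\vt J+q_\vt F^2 .
\]
Multiply the first identity by $w_\tau$ and integrate by parts:
\[
2\int q_\tau F^2=\int(w_\tau-w_{\vt\vt})\mathcal I-\int w_\vt\mathcal I_\vt+\int w_\tau FJ+\int w_{\vt\vt}FF_\tau .
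\]
We have $w_\tau-w_{\vt\vt}\ge(b-\epsilon^2)/q$. With $Y=\|F_\tau\|+\|\PP F\|$ we also have $\|J\|\le Y$ and $\|F_\vt\|\lesssim\|F\|+Y$. So the right side is at least
\[
\int bF^2-C\big(\epsilon Y^2+\epsilon\|F\|Y+\epsilon^2\|F\|^2\big).
\]
Young's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{pt}
Let $0<M\le\kappa\le1$ be constants. Suppose that $|\nabla q|\lesssim M$ and $|q_\tau-q_{\vt\vt}|\lesssim M^2$ in $Q_{1/M}$. Then, with all norms taken on $Q_{1/M}$,
\begin{multline*}
|F(0)|\lesssim\kappa\sup\big(M^{-1}|\PP F|+|F|+|\nabla F|\big)\\
+\sqrt{\log(2/\kappa)}\,\big(\|\PP F\|+\|F_\tau\|+M\|F\|+M\|F_\vt\|\big).
\end{multline*}
\end{lemma}

\begin{proof}
After multiplying by $\chi(2M\mathbf x)$ we may assume that $F$ has compact support. Let $\vt'=\int_0^\vt\sqrt q\,d\vt$ and $\tau'=q(0)\tau$. Since $(\sqrt q)_\tau=(\sqrt q)_{\vt\vt}+O(M^2)$, we have $\pp_\tau\vt'=O(M)$. The change of variables is bi-Lipschitz, and
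\[
F_{\tau'}-F_{\vt'\vt'}-F=O\big(|\PP F|+M|F_\vt|+M|\mathbf x||F_\tau|\big).
\]
The operator on the left has the fundamental solution
\[
\mathbf 1_{\tau'>0}\,\frac{e^{\tau'-\vt'^2/4\tau'}}{\sqrt{4\pi\tau'}}-\frac1{2\pi}\int_{|j|<1}e^{ij\vt'+(1-j^2)\tau'}\,dj .
\]
For $\tau'\ge1$ it equals $\frac1{2\pi}$ times the same integral over $|j|>1$. Estimate these integrals directly, and also after one integration by parts. The fundamental solution is then bounded by $C\ang{\mathbf x}^{-1}$ plus a heat kernel restricted to $0<\tau'<1$.

Represent $F(0)$ by this kernel. The heat kernel and the region $|\mathbf x|\le\kappa/M$ contribute the first term of the claim. On the rest use the Cauchy--Schwarz inequality, together with $M|\mathbf x|\le1$.
\end{proof}

\begin{lemma}\label{res}
Let $\delta$ be a small constant. In $Q_{\delta^{-5/4}}$ suppose that
\begin{equation}\label{qq}
|\nabla q|+|q_{\vt\vt}|\le\epsilon\delta,\qquad q_\tau-q_{\vt\vt}\asymp\delta^2,
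\end{equation}
and that, for constants $F_1,F_2$,
\[
|\PP F|\le\epsilon\delta(|F|+|F_\vt|+|F_{\vt\vt}|)+F_1,\qquad |F|+|\nabla F|+|F_{\vt\vt}|\le F_2 .
\]
If $\epsilon$ is small, then $|F(0)|\lesssim|\log\delta|^{1/2}\delta^{-1}F_1+\delta F_2$.
\end{lemma}

\begin{proof}
For compactly supported functions, Lemma \ref{boch} gives
\[
\|F\|_*:=\|F_\tau\|+\delta(\|F\|+\|F_\vt\|+\|F_{\vt\vt}\|)\lesssim\|\PP F\| .
\]
Let $w=e^{-\ang{\delta\mathbf x/\Lambda}}\chi(2\delta^{5/4}\mathbf x)$ with a large constant $\Lambda$. The terms containing derivatives of $\chi$ are exponentially small. Hence
\[
\|\PP(wF)\|\lesssim(\epsilon+\Lambda^{-1})\|wF\|_*+\Lambda\delta^{-1}F_1+\delta^2F_2 .
\]
Absorb the first term. Then apply Lemma \ref{pt} to $wF$ with $\kappa=M=\delta$.
\end{proof}

We now turn the qualitative hypothesis \eqref{H} into sharp estimates. Let
\[
E=\ang{\psi,\chi(s^\beta\cdot)Z},\qquad q=\frac{\mu_0\ell^2}{g\tilde\la^2},
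\]
where $\tilde\la$ is defined with a large \emph{constant} $R$. Testing \eqref{in1} gives, in local variables,
\begin{equation}\label{E}
\PP E=\frac{\ell^2}{g\la^2}\Big\{\ang{N(\psi)+\RR,\chi(s^\beta\cdot)Z}+\mu_0\Big(1-\frac{\la^2}{\tilde\la^2}\Big)E+\mathsf r\Big\}.
\end{equation}
The term $\mathsf r$ comes from the cut-off. It is linear in $(c,\psi)$, with coefficients that are $O(s^{10})$.

\begin{prop}\label{apr}
There is $\eta=\eta(K)>0$ with the following property. Suppose that \eqref{H} holds for $0<s_e\le s\le s_0$. Then there is $s_0'=s_0'(K,s_0)>0$ such that, for $4s_e\le s\le s_0'$,
\begin{equation}\label{sharp}
|c|+|\vp|/\omega\lesssim\delta^2,\qquad|P_\theta|\lesssim\delta,\qquad|e|+\bl|P_{\theta\theta}|\prec\delta^2,
\end{equation}
and $q$ satisfies \eqref{qq} with $\epsilon$ small enough for Lemma \ref{res}. If \eqref{H} holds for all $0<s\le s_0$, then
\begin{equation}\label{rate}
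|u-U_*|\le C(K,s_0)\,s^\gamma\bl^{-m}.
\end{equation}
\end{prop}

\begin{proof}
We are free to decrease $s_0$. In this proof $o(1)$ denotes a quantity that can be made as small as we wish by taking $R$ large, then $\eta$ small, and then $s_0$ small.

\smallskip
\emph{Step 1: a majorant.} For $s_e<s\le s_0/2$ let
\[
M_0=\bl(s-s_e)^{-1/2}+C_0\delta s^{1/16},\qquad B=\max\{1,\sup\MM/M_0\},\qquad M=BM_0 .
\]
We choose $C_0=C_0(s_0)$ so that $M_0\ge1$ for $s\ge s_0/8$. By \eqref{H}, $|\vp|\lesssim\omega$, so Proposition \ref{quad} applies. It gives in particular $\MM\le C_1\eta$. We claim that
\begin{equation}\label{claim}
\MM(t_0)=o(M(t_0))\quad\text{whenever }M(t_0)\le C_1\eta .
\end{equation}

Fix such a $t_0$ and any $\theta_0$, pass to local variables, and write $M=M(t_0)$. Fix a large $\Lambda$ and let $\varrho=\Lambda/M$. Since $\varrho\ll M^{-2}\le(s-s_e)/\bl^2$, the majorant is comparable to $M$ in $Q_{2\varrho}$. By \eqref{q1}, $\bl^m|\vp|\lesssim M^2$.

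The function $(P-P_*)/\ell$ is $O(\eta)$ and solves a heat equation with source $O(M^2)$. The gradient estimate on backward parabolic cylinders of radius $\sqrt\eta/M$ gives
\begin{equation}\label{grad}
|P_\theta|\lesssim\sqrt\eta\,M+\bl=o(M).
\end{equation}
Since $E=e+O(M^2)$, it remains to prove $E(0)=o(M)$.

\smallskip
\emph{Step 2: proof of the claim.} Interpolating \eqref{grad} and \eqref{q1} with the derivative bounds of Proposition \ref{quad}, we see that $P_{\vt\vt}/\ell$, $P_\tau/\ell$ and the first two derivatives of $a_0$ are $o(M)$. Hence $|\nabla q|+|q_{\vt\vt}|=o(M)$.

By \eqref{R} and \eqref{grad}, the projections of $\RR$ are $o(M^2)$. So \eqref{mod}--\eqref{m3} and \eqref{E} become
\begin{equation}\label{sys}
\PP E=\mathsf aE^2+o(M^2),\qquad q_\tau-q_{\vt\vt}=\mathsf a_1E^2+\mathsf a_2\delta^2+o(M^2)\qquad\text{in }Q_{2\varrho}.
\end{equation}
Here $\mathsf a$ is a constant, and $\mathsf a_1,\mathsf a_2\asymp1$ are positive.

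Write $\chi=\chi(\mathbf x/\varrho)$, $F=\chi^4E$ and $S=\int\chi^8E^4$. Testing the first equation with $\chi^6E$ gives
\begin{equation}\label{cac}
\int\chi^6E_\vt^2\lesssim\int\chi^4E^2+\varrho^2M^4\lesssim\varrho S^{1/2}+\varrho^2M^4 .
\end{equation}
Therefore $\PP F=\mathsf a\chi^4E^2+F'$, with $\|F'\|^2\lesssim\varrho^{-1}S^{1/2}+o(M^2)$. Against $F_\tau$ the quadratic term is almost an exact derivative:
\[
\Big|\int\chi^4E^2F_\tau\Big|=\frac43\Big|\int\chi^7\chi_\tau E^3\Big|\lesssim\varrho^{-1/2}S^{3/4}.
\]
Apply Lemma \ref{boch} with $b=\mathsf a_1E^2$, $\epsilon=o(M)$ and a small fixed $\kappa$. Since $\|F\|\lesssim\Lambda$, Young's inequality gives
\[
\|F_\tau\|^2+S\lesssim\varrho^{-2}+o(M^2)=(\Lambda^{-2}+o(1))M^2 .
\]
By H\"older's inequality $\int_{Q_{2/M}}E^2\lesssim\Lambda^{-1}+o(1)$. Use \eqref{cac} again at scale $1/M$, and then Lemma \ref{pt}. For each fixed $\kappa\in(0,1)$ we obtain
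\[
|E(0)|\lesssim\kappa M+\sqrt{\log(2/\kappa)}\,(\Lambda^{-1/2}+o(1))M .
\]
Taking $\kappa$ small and then $\Lambda$ large proves \eqref{claim}.

If $B>1$, the supremum defining $B$ is attained. At that time $M=\MM\le C_1\eta$, which contradicts \eqref{claim}. So $B=1$. Consequently $M\asymp\delta$ for $2s_e\le s\le2s_0'$, with a suitable $s_0'$. In this range we have the first two bounds in \eqref{sharp}, and $|E|+|P_\theta|=o(\delta)$. Condition \eqref{qq} follows from \eqref{sys}.

\smallskip
\emph{Step 3: the bound for $e$.} The source in the heat equation for $P/\ell$ is $O(\delta^2)$ and has derivatives $O(\delta)$. Schauder estimates with a small H\"older exponent, on parabolic cylinders of radius comparable to $1/\delta$, give $(|P_{\vt\vt}|+|P_\tau|)/\ell\prec\delta^2$. By interpolation the same bound holds for their derivatives, and for $\psi-EZ$ and its derivatives.

Let $f_1$ be the contribution to the right side of \eqref{E} of
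\[
g\sum P_{i,\theta}P_{j,\theta}\DD_{ij}U+\la^{m+2}\BB U_P .
\]
Then $f_1=O(\delta^2)$, and its first and second derivatives are $\prec\delta^3$. Indeed, differentiating $P/\ell$, $P_\theta$ or a coefficient of $\BB$ improves its bound by a factor $\prec\delta$. All other terms in \eqref{E} are either $\prec\delta^3$, or $o(\delta)$ times $E$, $E_\vt$ or $E_{\vt\vt}$.

So Lemma \ref{res} applies to $F=E+f_1/q$, with $F_1\prec\delta^3$ and $F_2\lesssim\delta$. It gives $E\prec\delta^2$, which completes \eqref{sharp}.

\smallskip
\emph{Step 4: the rate.} Let $s_e\to0$, and use Lemma \ref{par}, now with $R=s^{-\beta}$. The maximum principle and \eqref{bar} give $|\tilde\la-\la_*|\le C\bl s^\gamma$.

For $\tilde\xi$ we may change time so that $g=1$. We know that $\tilde\xi\to0$ as $s\to0$, and that $|\square\tilde\xi|\lesssim s^{a-1}$ with $a=\frac{n-3}{n-4}+\gamma\in(1,2)$. Fix $s\le s_0'/2$ and take a smooth dyadic decomposition of the Fourier series in $\theta$.

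On frequencies $\lesssim s^{-1/2}$, the backward heat flow for times up to $s$ is bounded in $L^\infty$. Integrating from $t=T$, we find that this part of $\tilde\xi$ is $O(s^a)$. A block at frequency $2^j\gtrsim s^{-1/2}$ is integrated forward, and is bounded by
\[
Ce^{-4^j/C}+C\int_s^{s_0'}e^{-4^j(s'-s)/C}s'^{\,a-1}\,ds'\le C4^{-j}s^{a-1}.
\]
Summing, $|\tilde\xi|\le Cs^a$. Thus $|P-P_*|\le C\bl s^\gamma$, and \eqref{rate} follows.
\end{proof}

\section{Comparing solutions in two domains}

We translate time so that all solutions have the same blow-up time. Let $\mathcal C(K,s_0)$ be the class of triples $(\Omega,\Gamma,u)$ with geometry bounded by $K$, such that for $0<s\le s_0$ the function $u$ solves \eqref{P} and satisfies \eqref{H} with $\OO=\Omega$ and $\eta=\eta(K)$. Every solution that bubbles along a closed curve belongs to such a class, with $K$ and $1/s_0$ integers.

\begin{prop}\label{stab}
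Given $K,s_0$, there are $s_1\in(0,s_0/8)$ and $C,\ve_0>0$ with the following property. Let $(\Omega^i,\Gamma^i,u^i)\in\mathcal C(K,s_0)$ for $i=1,2$, and let the Hausdorff distance $\ve$ between $\Gamma^1$ and $\Gamma^2$ lie in $(0,\ve_0)$. Let $\OO$ be an open set with
\[
\{x\in\Omega^i:\dist(x,\pp\Omega^i)>4\ve\}\subset\OO\subset\Omega^i,\qquad i=1,2 .
\]
Then
\[
\ve\le C\,\mathsf S,\qquad \mathsf S:=\sup_{s_1/4\le s\le2s_1}\|u^2-u^1\|_{L^2(\OO)} .
\]
\end{prop}

\begin{proof}
Constants may depend on $K$ and $s_0$. They do not depend on $s_1$ unless this is indicated.

\smallskip
\emph{Step 1: common coordinates.} The curve $\Gamma^2$ is a normal graph over $\Gamma^1$. By interpolation the graph has $C^3$ norm $O(\ve^{1-\sigma})$, where $\sigma$ is small for large $l$. The normals of the two boundaries differ by $O(\ve^{1/2})$ at corresponding points.

Define $s_2$ by requiring $\bl s^{\gamma/2}=\ve$ at $s=s_2$. For $s\ge s_2/4$ we then have $\ve^{1-\sigma}\lesssim\bl s^{\gamma/4}$ and $4\ve\le\bl$. Hence $U_*^2\asymp U_*^1$, and \eqref{rate} gives
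\begin{equation}\label{both}
|u^i-U_*^1|\lesssim s^{\gamma/4}\bl^{-m},\qquad i=1,2 .
\end{equation}
The boundary gradient estimate, at a scale equal to a small multiple of $s$, gives
\begin{equation}\label{bd}
u^i\lesssim\ve s^{-1}(1+U_*^1)\lesssim(\ve/\bl)\,\delta^2\omega\qquad\text{on }\pp\OO .
\end{equation}
So, after increasing $K$ and decreasing $s_0$, both solutions satisfy \eqref{H} in $\OO$ relative to $(\Omega^1,\Gamma^1)$. We decompose both in these coordinates and apply Proposition \ref{apr} with $s_e=s_2/4$. Both then satisfy \eqref{sharp} for $s_2\le s\le s_0'$. In \eqref{grad} we may now replace $\eta$ by $Cs^{\gamma/4}$, because of \eqref{both}. Thus
\begin{equation}\label{small}
|P^i_\theta|\lesssim s^{\gamma/8}\delta,\qquad|\psi^i|_2\prec\delta^2\quad\text{for }|y|\le2s^{-\beta}.
\end{equation}

Write $[F]=F^2-F^1$ for the difference of a quantity between the two solutions. We claim that
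\begin{equation}\label{low}
\sup_\theta|[\xi]|\ge\ve/2\qquad\text{at }s=s_2 .
\end{equation}
At this time $s\ve^{1-\sigma}=o(\ve)$ as $\ve\to0$. So some point of $\Gamma^2_t$ has coordinates $(\theta,z')$ with $|z'|=\ve(1+o(1))$. On this slice, for $|z|\lesssim\bl$, estimate \eqref{rate} puts $u^2$ within $Cs^\gamma\bl^{-m}$ of a bubble centered at $z'$. It puts $u^1$ as close to a bubble centered at $0$. Hence $|\xi^2-z'|+|\xi^1|\lesssim\bl s^\gamma=o(\ve)$, which proves \eqref{low}.

\smallskip
\emph{Step 2: the norm.} Let $\iota=\gamma/(1000n)$ and $R=s^{-8\iota}$. Take $s_1<s_0'/4$, and take $\ve_0$ so small that $s_2\ll s_1$.

Near the range $s_1/2\le s\le s_1$, we apply the local maximum principle to the linear equation for $[u]$, on cylinders whose size is a small multiple of $s$. With \eqref{bd} it gives
\[
|[u]|\le C(\ve/\bl)\delta^2\omega+C(s_1)\mathsf S .
\]
Where $r/s$ is small the first term is absent, and for $|y|\le3s^{-\beta}$ all derivatives of $[u]$ are at most $C(s_1)\mathsf S$. Consequently the inequalities
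\begin{equation}\label{norm}
\begin{gathered}
|[P]|\le\NN,\qquad|[P_\theta]|\le\delta A,\qquad|[e]|\le s^{-\iota}\delta A,\\
|[c]|+|[\vp]|/\omega\le s^{-\iota}\delta^2A,\qquad\text{where }A=\NN/\bl,
\end{gathered}
\end{equation}
hold for $s_1/2\le s\le s_1$ with
\[
\NN=\NN_0:=Cs_1^\iota\ve+C(s_1)\mathsf S .
\]
Let $\NN\ge\NN_0$ be the least number for which \eqref{norm} holds for all $s_2\le s\le s_1$. We shall prove that
\begin{equation}\label{goal}
\NN\lesssim\NN_1:=\NN_0+s_1^{\iota/2}\NN .
\end{equation}

By \eqref{norm}, $\bl^m|[u]|\lesssim A$. Parabolic estimates then show that all derivatives of $[P]/\ell$, $[e]$ and $[\psi]$ are $O(A)$ for $|y|\le2s^{-\beta}$, so we may interpolate. We have $|[h]|\lesssim\delta^2A$. Comparing the variables $y$ of the two solutions, and using \eqref{sharp}, we also have
\begin{equation}\label{conv}
[\phi]-(\la^1)^m[\vp](\xi^1+\la^1y)\prec\ang y\,\delta^2A .
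\end{equation}
It follows that $|[\psi]|_2+\bl|[P_{\theta\theta}]|\prec s^{-\iota}\delta A$. Now apply the product rule in \eqref{R}, with \eqref{sharp} and \eqref{small}:
\begin{equation}\label{dR}
|[N(\psi)]|+|[\RR]|+|[\la^2\square h]|\prec\ang y^{n}s^{\gamma/8-\iota}\delta^2A .
\end{equation}
The largest contributions come from $P_\theta[\psi_\vt]$ and $P_\theta[P_\theta]$.

\smallskip
\emph{Step 3: the remainder.} Write $[u^p]=V_1[u]$ and $[V^p]=V_2[V]$, where $V_1,V_2$ are the averages of the derivative along the segments. Then
\[
[u^p-V^p]=V_1[\vp-\chi_0\hat U]+(V_1-V_2)[V].
\]
Here $V_1\lesssim1+\bl^{-2}\rho^{-4}$ and $|[V]|\lesssim AV^1$. Since $p\le2$, we have $|V_1-V_2|\lesssim(V^1)^{p-2}\max_i|u^i-V^i|$ where $\chi_0>0$. So the last product is $O(\delta^2A\,\bl^{-m-2}\rho^{-4})$.

By Lemma \ref{err}, $|[\mathcal E]|$ is at most $C\bl^{-m-2}\rho^{-3}$ times the sum of $|[c]|$ and a term $\prec\delta^2A$. By the same lemma and \eqref{bd}, $|[\vp]|\lesssim(A+\ve/\bl)\delta^2\omega$ on $\pp\OO$. Finally, subtract the equations \eqref{in2}, and use \eqref{conv}, \eqref{dR} and $\bl^2\square\phi^2\prec\delta^2$.

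These bounds show that Lemma \ref{lin} applies on $s_2\le s\le s_1$ to $[\vp],[\phi],[c]$, with $P=P^1$ and $\Theta=s^{-\iota}\delta^2\NN_1/\bl$. So the last inequality in \eqref{norm} holds with $C\NN_1$ in place of $\NN$.

\smallskip
\emph{Step 4: the resonant mode.} Subtract the equations \eqref{E}, and let $\PP$ be the operator of the first solution. Since $E^2\prec\delta^2$, estimate \eqref{dR} gives $\PP[E]\prec\delta^2A$. For $2s_2\le s\le s_1/2$, Lemma \ref{res} with $F_2\lesssim A$ gives $[E]\prec\delta A$. Hence $[e]\prec\delta A$.

For $s_2\le s\le2s_2$ we use \eqref{sharp} directly. There $\ve/\bl\asymp s^{\gamma/2}$, so $|[e]|\lesssim\delta\ve/\bl$. Thus the third inequality in \eqref{norm} holds with $C\NN_1$.

\smallskip
\emph{Step 5: the scale and the center.} Subtract the identities \eqref{mod}, now with $R=s^{-8\iota}$. We write
\[
\ang{\phi,L\zeta_i}=\int\la^{m-n}\vp(z)\,(L\zeta_i)\Big(\frac{z-\xi}\la\Big)dz .
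\]
In this form the variation of $P$ falls on the test function. So the difference of this term is $O(R^{-1/2}s^{-\iota}\delta^2A)$. By \eqref{m2}, \eqref{conv} and \eqref{dR}, the differences of all other error terms are $\prec s^{3\iota}\delta^2A$. Moreover $[\tilde P-P]$ and its $\vt$-derivative are $\prec R^3s^{-\iota}\delta^2\NN$.

Since $\delta^2A/\bl=\NN/s$, we arrive at
\[
|\square[\tilde\xi]|+|(\square+\mathsf b)[\tilde\la]|\lesssim s^{2\iota-1}\NN,\qquad0\le\mathsf b\lesssim1/s .
\]
The sign of $\mathsf b$ holds because $A_n\la^{n-3}\mathsf d^{2-n}$ increases with $\la$. The right side is integrable in time, so the maximum principle gives $|[\tilde P]|\lesssim\NN_1$. For $s\le s_1/2$ the gradient estimate at scale $\sqrt s$ gives $|[\tilde P_\theta]|\lesssim\NN_1/\sqrt s=\delta\NN_1/\bl$. The same bounds follow for $[P]$, and \eqref{goal} is proved.

For small $s_1$, \eqref{goal} gives $\NN\lesssim\NN_0$. By \eqref{low}, $\ve\le Cs_1^\iota\ve+C(s_1)\mathsf S$. We fix $s_1$ so small that the first term is absorbed.
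\end{proof}

\section{Counting domains}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix integers $K$ and $1/s_0$, an index $i\le d$, and a nontrivial interval $I$ with rational endpoints. Let $\mathcal Z$ be the set of domains $\Omega$ that occur in a triple $(\Omega,\Gamma,u)\in\mathcal C(K,s_0)$ for which the projection of $\Gamma$ to the $x_i$-axis contains $I$. Every domain with a solution that bubbles along a closed curve lies in one of these countably many sets. It suffices to show that $\mathcal Z$ is nowhere dense.

Suppose that $\mathcal Z$ is dense in a neighborhood of some $\Omega_0$. For some integer $l'$, this neighborhood contains all domains bounded by an outward normal graph $H$ over $\pp\Omega_0$ with $\|H\|_{C^{l'}}<1/l'$. Let $N$ be a large integer and $\ve_N=N^{-2l'-3}$. From here on $o(\cdot)$ refers to $N\to\infty$.

\smallskip
\emph{Many domains.} Divide $I$ into $N^2$ equal open intervals. Choose $N$ of them, $I_1,\dots,I_N$, such that
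\[
\Sigma=\{x\in\pp\Omega_0:x_i\in I_1\cup\dots\cup I_N\}
\]
has area at most $|\pp\Omega_0|/N$. Let $0\le b_j\le1$ be a rescaled bump function supported in $I_j$ and equal to $1$ on its middle half. For $S\subset\{1,\dots,N\}$, the function $\ve_N^2+\ve_N\sum_{j\in S}b_j(x_i)$ has $C^{l'}$ norm $o(1)$. By density there is $\Omega_S\in\mathcal Z$ whose graph function $H_S$ differs from it by less than $\ve_N^2$. Thus
\[
0<H_S\le\ve_N\mathbf 1_\Sigma+2\ve_N^2 .
\]
Let $\Gamma_S$ and $u_S$ be the corresponding curve and solution.

If $j\in S\setminus S'$, then $\Gamma_S$ has a point whose $i$-th coordinate is the midpoint of $I_j$. Near that point $H_S\ge\ve_N$ and $H_{S'}\le2\ve_N^2$. Hence the Hausdorff distances satisfy
\begin{equation}\label{sep}
\dist_H(\Gamma_S,\Gamma_{S'})\ge\ve_N/2\qquad\text{whenever }S\ne S' .
\end{equation}

\smallskip
\emph{Few solutions.} Let $s_1$ be given by Proposition \ref{stab}. For $s_1/4\le s\le4s_1$ the functions $u_S$ and $\nabla u_S$ are uniformly bounded. So $w=u_S-u_{S'}$ solves a heat equation with bounded potential in $\Omega_0$, and $|w|\lesssim\ve_N\mathbf 1_\Sigma+\ve_N^2$ on $\pp\Omega_0$.

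Starting from any time $t'$ in this range, split $w=w_1+w_2$, where $w_1$ has zero boundary values and $w_2$ has zero initial values. By the maximum principle, $|w_2|$ is at most $C\ve_N^2$ plus $C\ve_N$ times the harmonic measure of $\Sigma$. This harmonic measure tends to $0$ in $L^2(\Omega_0)$. Therefore
\begin{equation}\label{split}
\|w_2(t)\|_{L^2}=o(\ve_N),\qquad
\|w_1(t)\|_{L^2}+\sqrt{t-t'}\,\|w_1(t)\|_{H^1_0}\lesssim\|w(t')\|_{L^2}.
\end{equation}

Project onto the first $\lfloor\sqrt N\rfloor$ Dirichlet eigenfunctions and use Weyl's law. This shows that the unit ball of $H^1_0(\Omega_0)$ is covered by $(CN)^{\sqrt N}=2^{o(N)}$ balls of $L^2$ of radius $CN^{-1/(2d)}$.

Divide the range $2s_1\le s\le4s_1$ into $J=2d(2l'+3)+1$ equal steps. Suppose that a family of the solutions $u_S$ has diameter $D$ in $L^2(\Omega_0)$ at the start of a step. Subtract one fixed member of the family and use \eqref{split} and the covering. We obtain a subfamily, containing a fraction $2^{-o(N)}$ of the family, whose diameter at the end of the step is at most
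\[
C_JN^{-1/(2d)}D+o(\ve_N).
\]
We begin with all $2^N$ solutions and $D\lesssim1$. After $J$ steps we are left with $2^{N-o(N)}$ solutions, with diameter $o(\ve_N)$ at $s=2s_1$. By \eqref{split}, any two of them satisfy
\begin{equation}\label{close}
\sup_{s_1/4\le s\le2s_1}\|u_S-u_{S'}\|_{L^2(\Omega_0)}=o(\ve_N).
\end{equation}

The nonempty compact subsets of $\overline{B_K}$ form a compact space for the Hausdorff distance. So for large $N$, two distinct members of the remaining family have curves at distance $\ve<\ve_0$. By \eqref{sep}, $H_S,H_{S'}\le2\ve_N\le4\ve$. Hence Proposition \ref{stab} applies with $\OO=\Omega_0$. Together with \eqref{close} it gives $\ve=o(\ve_N)$, which contradicts \eqref{sep}.
\end{proof}

\end{document}
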